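\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,fullpage,hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\bC}{\mathbb{C}}
\newcommand{\bE}{\mathbb{E}}
\newcommand{\bF}{\mathbb{F}}
\newcommand{\bH}{\mathbb{H}}
\newcommand{\bL}{\mathbb{L}}
\newcommand{\bQ}{\mathbb{Q}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cris}{\mathrm{cris}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\Cb}{\overline{C}}
\newcommand{\Mb}{\overline{M}}
\newcommand{\Zb}{\overline{Z(m)}}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Fil}{Fil}
\DeclareMathOperator{\ord}{ord}
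\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\gen}{gen}

\begin{document}
\title{$S$-integrality for families of ordinary K3 surfaces via a Liouville inequality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of a theorem of Jiang and Shankar: a generically ordinary curve in a mod $p$ GSpin Shimura variety that lies in no special divisor meets $Z(m)$ outside any given finite set, for all large admissible $m$ prime to $p$.

One coordinate-free lemma controls the decay of special endomorphisms at every interior point. Liouville's inequality for a single algebraic number then bounds the intersection multiplicities. The proof uses no Mumford--Tate theorem, subspace theorem, log $1$-motives or earlier decay theorems.
\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}
\subsection{Main results}
This paper gives a new proof of the $S$-integrality theorem of Jiang and Shankar \cite{JS26}. Fix an odd prime $p$ and put $k=\overline{\bF}_p$. Let $\mathscr X\to C$ be a non-isotrivial family of K3 surfaces over a smooth connected $k$-curve, with ordinary generic fiber. Write $\Pic_x$ for the geometric Picard lattice at $x\in C$, and assume that at the generic point $\eta$ its discriminant is prime to $p$. The complement of $\Pic_\eta$ in the K3 lattice, with the sign reversed, is an even lattice of signature $(b,2)$, where $b=20-\rk\Pic_\eta$.

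Let $(L,Q)$ be this lattice, or any even lattice of signature $(b,2)$ that is self-dual at $p$, and assume $b\ge2$. Call an increasing sequence of positive integers prime to $p$ \emph{admissible} if its terms are represented by $L$ and have bounded valuation at each prime where $L$ is anisotropic. If $L$ is maximal and $b\ge3$, every such increasing sequence is admissible.

\begin{theorem}\label{thm:K3}
Let $(m_i)$ be admissible and let $S\subset C$ be a finite set of closed points. For every large $i$ there are a point $x_i\in C\setminus S$ and a class $\alpha_i\in\Pic_{x_i}$, orthogonal to $\Pic_\eta$, with $\alpha_i^2=-2m_i$.
\end{theorem}

Let $\cM/k$ be the special fiber of the GSpin Shimura variety of $L$, and let $Z(m)$ be its special divisors. After a finite cover, the Kuga--Satake period map sends $C$ to $\cM$. It identifies the classes in $\Pic_x$ orthogonal to $\Pic_\eta$ with the special endomorphisms at $x$, with $\alpha^2=-2Q(\alpha)$; see \cite{MP15,MST22b}. Theorem~\ref{thm:K3} is therefore a special case of the following.

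\begin{theorem}\label{thm:main}
Let $C\to\cM$ be a non-constant map from a smooth connected curve. Assume that the image meets the ordinary locus and lies in no special divisor. Let $(m_i)$ be admissible and let $S\subset C$ be a finite set of closed points. Then $C\setminus S$ meets $Z(m_i)$ for every large $i$.
\end{theorem}

The proof shows that $C\setminus S$ carries a proportion at least $\frac{p-2}{2p+2}-o(1)$ of the total intersection number.

\begin{remark}
These are Theorems 1.1 and 1.2 of \cite{JS26}, with the unavoidable conditions written out. The divisor $Z(m)$ is empty if $L$ does not represent $m$. If $L$ is anisotropic at $\ell$, which forces $b\le2$, then $Z(\ell^2m)=Z(m)$ once $m$ is divisible by a large power of $\ell$. For $b=1$ the statement fails, since CM points of a modular curve are supersingular at inert primes.
\end{remark}

\subsubsection{Picard-rank jumps}
Maulik, Shankar and Tang \cite{MST22a,MST22b} showed for proper $C$ and $p\ge5$ that $C$ meets $\bigcup_mZ(m)$ infinitely often, and Tayou \cite{Tay} removed the properness. Huang \cite{Hua26} restricted $m$ to a square class, and Jiang, Shankar and Yang \cite{JSY26} studied non-ordinary curves. To our knowledge, \cite{JS26} contains the only previous proof for arbitrary sequences.

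\subsection{Method of proof}
We compare local and global intersection numbers, following \cite{CO06,Cha18,SSTT22,MST22b,JS26}. The global number is known from Borcherds theory. The local number at $P$ counts vectors of norm $m$ in the lattices $L_{P,n}$ of special endomorphisms modulo $t^n$, where $t$ is a parameter at $P$. We bound it with two ingredients:
\begin{enumerate}
\item a recursion showing how fast the $L_{P,n}$ shrink (Theorem~\ref{thm:decay});
\item the inequality $n\ll Q(v)^{(b+2)/4}$ for $0\ne v\in L_{P,n}$ (Theorem~\ref{thm:liouville}).
\end{enumerate}

\subsection{Decay of formal special endomorphisms}
The proof in \cite{JS26} uses the decay theorems of \cite{MST22b} together with a further theorem on eventual decay. Both are proved by expanding infinite products of Frobenius matrices, separately for the different kinds of points.

We observe that an element of $L_{P,n}$ gives an approximate fixed vector of a $p$-linear operator on a $k((t))$-space of dimension $b$. Successive approximation, a standard device for \'etale $\varphi$-modules, turns it into an exact fixed vector. At a supersingular point the lattice has rank $b+2$, while the resulting fixed vectors span at most $b-1$ dimensions. This forces an index $p^3$ each time $n$ grows by a factor of about $p$. The same lemma gives eventual decay at every point, and it holds for all $p\ge3$.

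\subsection{Real multiplication and Liouville's inequality}
The idea that an algebraicity property of formal special endomorphisms should bound multiplicities is due to Jiang and Shankar. They show that these endomorphisms span a subspace defined over $\overline\bQ$, using Jiang's Mumford--Tate theorem \cite{Jia23} and the classification of Shimura subvarieties, and then apply the $p$-adic subspace theorem.

We need only one quadratic equation with algebraic coefficients. The Clifford product of suitable formal special endomorphisms is Galois invariant up to sign, so de Jong's theorem applies to it. This yields a number field $F\subset\bQ_p$ and an $F$-valued quadratic form, with trace $Q$, that vanishes on the formal special endomorphisms along $C$. Its value on a nonzero $v\in L_{P,n}$ is nonzero and $p$-adically small, and the product formula gives (2).

Several steps are borrowed. The descent in Lemma~\ref{lem:descent}, which rests on Chai's work \cite{Cha03}, comes from \cite{JS26}. So do the use of D'Addezio's semisimplicity theorem, the role of isotropy at the boundary, and the division of the final sum into a head and a tail. Endomorphisms of the Kuga--Satake variety are produced from its $p$-divisible group, and studied on a canonical lift, in \cite{Jia23}. The proof that $F$ is a field adapts an argument of Zarhin \cite{Zar83}.

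\subsection*{Organization of the paper}
Section~\ref{sec:prelim} fixes notation and states the general results that we quote. Section~\ref{sec:int} reduces Theorem~\ref{thm:main} to local bounds. Sections~\ref{sec:decay} and~\ref{sec:dioph} prove the two ingredients, and Section~\ref{sec:bdry} treats the boundary. Section~\ref{sec:end} proves the local bounds.

\section{Preliminaries}\label{sec:prelim}
\subsection{GSpin Shimura varieties and special endomorphisms}
References for this subsection and the next are \cite{MP16}, \cite[\S7]{HP17} and \cite[\S\S2--4]{MST22b}. Put $d=b+2$ and $W=W(k)$, and normalize the bilinear form by $\la x,x\ra=2Q(x)$. Implied constants may depend on $C$, on a point $P$ and on $\epsilon$, but not on $m$, $n$ or $v$.

Let $A/\cM$ be the Kuga--Satake abelian scheme. Passing to a finite \'etale cover, we assume that the level is neat and that $A$ has a full level structure of some level at least $3$ and prime to $p$. Then at any field-valued point of $\cM$ all geometric endomorphisms of $A$ are defined over that field \cite{Sil92}, and inertia groups act unipotently on $\ell$-adic cohomology. Let $\Cb$ be the smooth compactification of $C$. Enlarging $S$, we assume that $C$ is the largest open subset of $\Cb$ that maps to $\cM$. The points of $\Cb\setminus C$ are the \emph{boundary points}; $A$ has bad reduction there.

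Each realization $\bH$ of $H^1(A)$ comes with a subobject $\bL\subset\End(\bH)$ of rank $d$, on which $v\circ v=Q(v)$. An endomorphism of $A$ or of $A[p^\infty]$ is \emph{special} if its realizations lie in $\bL$. Over a connected base this can be tested at one geometric point. For $P\in C$ with parameter $t$, let $L_{P,n}$ and $\cL_{P,n}$ be the modules of special endomorphisms of $A$ and of $A[p^\infty]$ over $k[t]/t^n$. Then $\Lambda_P=\bigcap_n\cL_{P,n}$ is the module of special endomorphisms of $A[p^\infty]$ over $k[[t]]$. We use the following facts.
\begin{itemize}
\item $L_{P,1}$ is positive definite, and $L_{P,n}=L_{P,1}\cap\cL_{P,n}$ by Serre--Tate theory.
\item $L_{P,1}\cap\Lambda_P=0$, because $C$ lies in no special divisor.
\item If $P$ is not supersingular, then $\rk L_{P,1}\le b$.
\item If $P$ is supersingular, then $L_{P,n}\otimes\bZ_p=\cL_{P,n}$, and $L_{P,n}\otimes\bZ_\ell\simeq L\otimes\bZ_\ell$ for $\ell\ne p$.
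\end{itemize}
Write $r(N,m)$ for the number of $v$ in a lattice $N$ with $Q(v)=m$. The intersection multiplicity of $C$ and $Z(m)$ at $P$ is
\begin{equation}\label{eq:local}
l_P(m)=\sum_{n\ge1}r(L_{P,n},m).
\end{equation}

\subsection{The K3 crystal}\label{sub:crystal}
Lift the formal germ of $C$ at $P$ to a $W[[t]]$-point of the integral model, and let $\sigma$ be the Frobenius lift with $\sigma(t)=t^p$. The value $M$ of $\bL_\cris$ on $W[[t]]$ is a self-dual quadratic module. It has a $\sigma$-linear Frobenius $\varphi:M\to M[1/p]$ with $Q(\varphi x)=\sigma Q(x)$. The Hodge filtration is given by a primitive isotropic vector $e$: it spans $\Fil^1$, and $\Fil^0=e^\perp$. One has
\[
\varphi(e)\in pM,\qquad \varphi(e^\perp)\subset M,\qquad p\varphi(M)\subset M.
\]
Choose an isotropic $e'$ with $\la e,e'\ra=1$, and put $u=p\varphi(e')$ and $\varphi_0(x)=\varphi(x-\la x,e\ra e')$. Then $u$ is primitive and isotropic, $\varphi_0(M)\subset M$, and
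\begin{equation}\label{eq:frob}
\varphi(x)=\varphi_0(x)+p^{-1}\sigma(\la x,e\ra)\,u.
\end{equation}
On $\Mb=M/pM$ we get
\begin{equation}\label{eq:modp}
\varphi_0(e)=0,\qquad \la\varphi_0(x),u\ra=0,\qquad Q(\varphi_0x)=Q(x)^p\quad\text{for }x\in e^\perp.
\end{equation}
The function $\la u,e\ra\in k[[t]]$ is the Hasse invariant, which cuts out the non-ordinary locus. Let $h_P<\infty$ be its order of vanishing.

Over the ordinary locus, $\bL_\cris$ has a slope filtration with graded pieces of slopes $-1,0,1$ and ranks $1,b,1$. The middle piece corresponds to a self-dual $\bZ_p$-local system $\bL^0$. It is a direct summand of
\[
\bE=\underline{\End}(A[p^\infty]^{\text{\'et}})\times\underline{\End}(A[p^\infty]^{\mathrm{mult}}),
\]
and its stalk at an algebraically closed point is the module of special endomorphisms of $A[p^\infty]$ there. If $P$ is ordinary, the canonical lift of $A_P$ comes from a $W$-point of the Shimura variety. Moreover the completion of $\cM$ at $P$ is a formal torus with character group $\cL_{P,1}$, and $v\in\cL_{P,1}$ deforms exactly over the kernel of the character $v$; see \cite{Noo96} and \cite[\S3]{MST22b}.

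\subsection{Abelian varieties over function fields}
We quote two general theorems. Let $X$ be an abelian variety over a global function field $K$ of characteristic $p$.

\begin{theorem}[de Jong {\cite[Theorem 2.6]{dJ98}}]\label{thm:dJ}
The map $\End(X)\otimes\bZ_p\to\End(X[p^\infty])$ is bijective.
\end{theorem}

\begin{theorem}[D'Addezio {\cite[Theorem 1.1.2]{DAd23}}]\label{thm:DA}
The rational Tate module of $X[p^\infty]^{\text{\rm\'et}}$ is a semisimple representation of the absolute Galois group of $K$.
\end{theorem}

\section{Arithmetic intersection theory}\label{sec:int}
From now on $m$ tends to infinity in an admissible sequence.

\subsection{The boundary and the global intersection number}
Choose a smooth projective toroidal compactification of the integral model \cite{MP19}. After refining the cone decomposition, each boundary point of $\Cb$ maps to the open stratum of a boundary divisor. Let $\Zb$ be the special fiber of the closure of the $m$-th special divisor, and define $l_P(m)$ at boundary points using $\Zb$.

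\begin{proposition}[{\cite[\S2]{Tay}}]\label{prop:branches}
At the image of a boundary point, the completion of $\Zb$ is a sum of $O(m^{(b-1)/2})$ formally smooth divisors.
\end{proposition}

Indeed, in the charts of \emph{loc.\ cit.} the branches are indexed by vectors $\lambda$ of norm $m$ in a fixed positive definite lattice $N$ of rank $b-1$ or $b-2$. They are pulled back from the kernel of the character $\lambda$ of a torus, or from the kernel of $\lambda:N\otimes\mathcal E\to\mathcal E$ for the universal elliptic curve $\mathcal E$. These kernels are smooth because $p\nmid m$. Prime-to-$p$ level replaces each by boundedly many torsion translates. For non-maximal $L$, the divisor $Z(m)$ is part of the one attached to a maximal lattice containing $L$.

Let $\omega$ be the line bundle of modular forms of weight one, and let $\deg\omega$ be its degree on $\Cb$. This is positive, since $\omega$ is ample on the Baily--Borel compactification. The Hasse invariant is a section of $\omega^{p-1}$ that is regular along the boundary, so
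\begin{equation}\label{eq:hasse}
\sum_{P\in C}h_P\le(p-1)\deg\omega.
\end{equation}
For an even lattice $N$ of rank $d$, with $\det N=|N^\vee/N|$ and local densities $\delta_\ell(N,m)$, put
\begin{equation}\label{eq:siegel}
q_N(m)=\frac{(2\pi)^{d/2}m^{b/2}}{\Gamma(d/2)\sqrt{\det N}}\prod_\ell\delta_\ell(N,m).
\end{equation}
For positive definite $N$, Siegel's formula says that this is the weighted average of $r(\cdot,m)$ over the genus of $N$. For $N=L$ it is the negative of the $m$-th coefficient of the Eisenstein series of $L$ \cite{BK01}. Admissibility gives $q_L(m)\gg m^{b/2}$ if $b\ge3$, and $q_L(m)\gg m^{1-\epsilon}$ if $b=2$.

\begin{proposition}\label{prop:global}
We have $\Cb\cdot\Zb=q_L(m)\deg\omega+o(q_L(m))$.
\end{proposition}

\begin{proof}
For $L$ maximal and $b\ge3$ this is \cite[Proposition 4.10]{Tay}, which applies to every curve meeting the interior. The rest of the proof only extends it to the other lattices.

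Specialization is injective on real N\'eron--Severi groups. So the assertion for all such curves is equivalent to $\Zb-q_L(m)\omega=o(q_L(m))$ in the real N\'eron--Severi group of the complex fiber, where we now work. Call a divisor or curve exceptional if it is contracted in the Baily--Borel compactification.

The estimate holds modulo exceptional divisors. If $b$ exceeds the Witt rank of $L$, then all boundary divisors are exceptional, and this follows from Borcherds' modularity theorem \cite{Bor99} and the usual bounds for cusp forms. Otherwise $b=2$ and, at a suitable level, each component is a product of two modular curves on which $Z(m)$ is a Hecke correspondence. Its part in $H^1\otimes H^1$ is $O(m^{1/2+\epsilon})$. The rest of its class is $q_L(m)\omega$, by Siegel's volume formula and the equality of its degrees against the two Hodge bundles.

By the negativity lemma \cite[Lemma 3.6.2]{BCHM10}, a nonzero combination of exceptional divisors has nonzero degree on some exceptional curve $Y$ through a very general point of a boundary divisor. As $Y\cdot\omega=0$, it remains to show $Y\cdot\Zb=o(q_L(m))$ for such $Y$. If $b\ge3$, this number lies between $0$ and its analogue for a maximal lattice containing $L$, which is $o(m^{b/2})$. If $b=2$, use the two toric charts along $Y$, as in \cite{HZ76}. Each contributes $O(\sum x)$, the sum running over the integer solutions $x,y\ge0$ of an equation $c_1x^2+c_2xy+c_3y^2=m$ with fixed $c_1,c_2>0$, $c_3\ge0$ and nonzero discriminant. This is $O(m^{1/2+\epsilon})$.
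\end{proof}

\subsection{Bounds on local intersections}

\begin{theorem}\label{thm:local}
Let $P\in\Cb$.
\begin{enumerate}
\item If $P$ is supersingular, then $\displaystyle l_P(m)\le\Big(\frac{p+4}{2p+2}\cdot\frac{h_P}{p-1}+o(1)\Big)q_L(m)$.
\item If $P\in C$ is not supersingular, then $l_P(m)=o(q_L(m))$.
\item If $P$ is a boundary point, then $l_P(m)=o(q_L(m))$.
\end{enumerate}
\end{theorem}

\begin{proof}[Proof of Theorem~\ref{thm:main} assuming Theorem~\ref{thm:local}]
By \eqref{eq:hasse}, the finite set $S\cup(\Cb\setminus C)$ contributes at most $\big(\frac{p+4}{2p+2}+o(1)\big)q_L(m)\deg\omega$ to $\Cb\cdot\Zb$. Since $\frac{p+4}{2p+2}\le\frac78$, Proposition~\ref{prop:global} shows that $C\setminus S$ also contributes when $m$ is large.
\end{proof}

\section{Decay in the interior}\label{sec:decay}
Fix $P\in C$, and write $\cL_n=\cL_{P,n}$, $h=h_P$ and $R=k[[t]]$. We use $\ord$ for the $t$-adic order of a vector relative to a free $R$-module. Let $a$ be the order of the image of $u$ in $\Mb/Re$. Then
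\begin{equation}\label{eq:2a}
2a\le h.
\end{equation}
Indeed, if $a>0$ then $u=ce+t^az$ with $c$ a unit, and $0=Q(u)=c\la u,e\ra+t^{2a}Q(z)$.

Let $b_n$ be the rank of the quadratic form on $\cL_n/p\cL_n$. For $n>h$ put $n'=\lceil(n-h)/p\rceil$. Note that $\frac32h-a\ge h$.

\begin{theorem}\label{thm:decay}\leavevmode
\begin{enumerate}
\item We have $b_n\le b$. If $h>0$ and $n>a$, then $b_n<b$.
\item If $P$ is supersingular and $n>\frac32h-a$, then $[\cL_{n'}:\cL_n]\ge p^3$.
\item For each $n$ there is $j\ge0$ with $p^j\gg n$ and $\cL_n\subset\Lambda_P+p^j\cL_1$.
\end{enumerate}
\end{theorem}

\subsection{Deforming special endomorphisms}
By Dieudonn\'e theory, $\cL_1=(M/tM)^{\varphi=1}$. Since $\varphi$ multiplies $t$-adic orders by $p$, each $v\in\cL_1$ extends uniquely to a $\varphi$-invariant vector $\tilde v\in M\otimes W[1/p][[t]]$, and uniqueness also holds modulo each $t^n$. Explicitly, $\tilde v=\lim\varphi^i(x)$ for any lift $x\in M[1/p]$ of $v$ (Dwork's trick). We have $Q(\tilde v)=Q(v)$, as $Q(\tilde v)$ is $\sigma$-invariant.

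\begin{lemma}\label{lem:lift}
An element $v\in\cL_1$ lies in $\cL_n$ if and only if $\tilde v$ is integral modulo $t^n$ and $\la\tilde v,e\ra\equiv0\bmod(p,t^n)$. In that case let $\bar v\in\Mb/t^n\Mb$ be the reduction of $\tilde v$. Then:
\begin{enumerate}
\item $\bar v-\varphi_0(\bar v)$ is a multiple of $u$, and $\bar v$ is orthogonal to both $e$ and $u$;
\item $pv\in\cL_{pn}$;
\item if $\bar v\equiv0\bmod t^j$ with $1\le j\le n$, then $v\in p\cL_{\lceil j/p\rceil}$.
\end{enumerate}
\end{lemma}

\begin{proof}
For $n=1$ the criterion holds by \eqref{eq:frob}. Let $v\in\cL_n$. Its crystalline realization on the divided power thickening $W[t]/t^{n+1}\to k[t]/t^n$ is a $\varphi$-invariant element of $M/t^{n+1}M$, hence equals $\tilde v\bmod t^{n+1}$. By Grothendieck--Messing theory, $v\in\cL_{n+1}$ exactly when this element lies in $\Fil^0=e^\perp$ modulo $p$. The criterion follows by induction.

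Now apply \eqref{eq:frob} to $\tilde v=\varphi(\tilde v)$. Together with \eqref{eq:modp} it gives (1). It also shows that $\tilde v$ is integral modulo $t^{pn}$, which gives (2). In (3), put $w=v/p$, so that $\tilde w$ is integral modulo $t^j$. Then \eqref{eq:frob} forces $\la\tilde w,e\ra^p\equiv0\bmod(p,t^j)$, and the criterion gives $w\in\cL_{\lceil j/p\rceil}$.
\end{proof}

\subsection{From approximate to exact fixed vectors}
We now work in $\Mb$. The module $E=e^\perp/Re$ is self-dual of rank $b$ over $R$. Write $[x]\in E[1/t]$ for the class of $x\in e^\perp[1/t]$. Define a $p$-linear operator on $e^\perp[1/t]$ by
\[
\Theta x=\varphi_0(x)-\frac{\la\varphi_0(x),e\ra}{\la u,e\ra}\,u.
\]
By \eqref{eq:modp} we have $\Theta e=0$ and $Q(\Theta x)=Q(x)^p$. So $\Theta x$ depends only on $[x]$, the operator $\Theta$ acts on $E[1/t]$, and $\ord\Theta x\ge p\ord[x]-h$. Since $p\ge3$,
\begin{equation}\label{eq:contract}
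\ord[x]>h/2\quad\Longrightarrow\quad\ord\Theta x\ge\ord[x]+1.
\end{equation}
Let $U\subset E[1/t]$ be the $\bF_p$-space of vectors fixed by $\Theta$. The form $Q$ takes values in $\bF_p$ on $U$. As for any $p$-linear operator, fixed vectors that are independent over $\bF_p$ are independent over $k((t))$. Hence $\dim U\le b$, and $U$ is nondegenerate if $\dim U=b$.

\begin{lemma}\label{lem:key}
For $n>\frac32h-a$ there are homomorphisms $\rho:\cL_n\to U$, compatible as $n$ varies, such that $Q(\rho(v))=Q(v)\bmod p$ and $\ker\rho\subset p\cL_{n'}$.
\end{lemma}

\begin{proof}
Put $s=n-h+a$, so that $h/2<s\le n$. Given $v\in\cL_n$, lift $\bar v$ to $x\in e^\perp$. By Lemma~\ref{lem:lift}(1),
\[
x-\Theta x=cu+t^nz\qquad\text{with }c\in k((t)),\ z\in\Mb.
\]
Pairing with $e$ gives $\ord c\ge n-h$. Therefore
\begin{equation}\label{eq:approx}
\ord(x-\Theta x)\ge n-h,\qquad \ord[x-\Theta x]\ge s.
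\end{equation}
By \eqref{eq:contract}, the sequence $\Theta^i[x]$ converges to a vector $\rho(v)\in U$ with $\rho(v)\equiv[x]\bmod t^sE$, and the limit does not depend on the lift $x$. So $\rho$ is additive and compatible with changing $n$. Reducing modulo $t$ gives $Q(\rho(v))=Q(v)\bmod p$.

Suppose that $\rho(v)=0$. Then $\ord[x]\ge s$, so $\ord\Theta x>s\ge n-h$. By \eqref{eq:approx}, $\ord x\ge n-h$, and Lemma~\ref{lem:lift}(3) gives $v\in p\cL_{n'}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:decay}]
(1) Choose $b_n$ vectors in $\cL_n$ with unit Gram determinant. The orthogonal complement of their reductions in $\Mb/t^n\Mb$ is self-dual of rank $d-b_n$, and it contains the primitive isotropic vectors $e$ and $u$. So its rank is at least $2$. If the rank is $2$, it has a hyperbolic basis $e,e''$, and $u=ce+c'e''$ with $cc'=0$. When $h>0$, the coefficient $c'=\la u,e\ra$ is not a unit. Then $c$ is a unit and $c'=0$, which means that $n\le a$.

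(2) If $\rho(\cL_n)$ had dimension $b$, it would be nondegenerate, contradicting (1). So its dimension is at most $b-1$. Since $\ker\rho\subset p\cL_{n'}$, the image of $\cL_n$ in $\cL_{n'}/p\cL_{n'}\simeq\bF_p^{\,b+2}$ also has dimension at most $b-1$.

(3) The subspaces $\rho(\cL_n)$ of the finite space $U$ stabilize, and by compactness their limit is $\rho(\Lambda_P)$. So $\cL_n\subset\Lambda_P+p\cL_{n'}$ for all large $n$. As $n'+h\ge(n+h)/p$, this can be iterated $\log_pn-O(1)$ times.
\end{proof}

\subsection{The main term at a supersingular point}

\begin{corollary}\label{cor:density}
If $P$ is supersingular, then $\displaystyle\sum_{n\ge1}q_{L_{P,n}}(m)\le\frac{p+4}{2p+2}\cdot\frac{h}{p-1}\,q_L(m)$.
\end{corollary}

\begin{proof}
The module $\cL_n\otimes W$ has finite colength in the self-dual module $M/tM$. Hence $\det L_{P,n}=D_n^2\det L$, where $D_n$ is an integral power of $p$. Put $\delta_n=\delta_p(L_{P,n},m)$. By \eqref{eq:siegel},
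\[
\frac{q_{L_{P,n}}(m)}{q_L(m)}=\frac{\delta_n}{D_n\,\delta_p(L,m)}.
\]
Since $p\nmid2m$, these densities are computed by counting points on quadrics over $\bF_p$. This gives $\delta_p(L,m)\ge1-p^{-2}$ and $\delta_n\le2$, and $\delta_n\le1+p^{-1}$ if $b_n\ge2$. Also $p^{d-b_n}$ divides $D_n^2$. So there are two cases:
\[
b_n=b:\quad D_n\ge p,\quad \frac{\delta_n}{D_n}\le\frac{p+1}{p^2};\qquad\qquad
b_n<b:\quad D_n\ge p^2,\quad \frac{\delta_n}{D_n}\le\frac2{p^2}.
\]
By Theorem~\ref{thm:decay}(1), the first case occurs only for $n\le a$. Put $n_0=\lfloor\frac32h-a\rfloor$. Using \eqref{eq:2a}, we get
\begin{align*}
\sum_{n\le n_0}\frac{\delta_n}{D_n}&\le\frac{(p-1)a+2n_0}{p^2}\le\frac{(p-3)a+3h}{p^2}\le\frac{(p+3)h}{2p^2},\\
\sum_{n\le n_0}\frac1{D_n}&\le\frac{(p-1)a+n_0}{p^2}\le\frac{(p-2)a+\frac32h}{p^2}\le\frac{(p+1)h}{2p^2}.
\end{align*}
For $n>n_0$ we have $D_n\ge p^3D_{n'}$, and each value of $n'$ arises from at most $p$ values of $n$. Thus $\sum_{n_0<n\le X}D_n^{-1}\le p^{-2}\sum_{n\le X}D_n^{-1}$ for every $X$, and so
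\[
\sum_{n>n_0}\frac{\delta_n}{D_n}\le\frac2{p^2-1}\sum_{n\le n_0}\frac1{D_n}\le\frac h{p^2(p-1)}\le\frac h{2p^2}.
\]
The full sum $\sum\delta_n/D_n$ is therefore at most $(p+4)h/(2p^2)$. Divide by $1-p^{-2}$.
\end{proof}

\section{Diophantine approximation for special endomorphisms}\label{sec:dioph}
Descend $C\to\cM$ and the level structure to a finite field. Let $K$ be the resulting global function field and $K^s$ its separable closure. Let $\Lambda$ be the $\bQ_p$-span of the special endomorphisms of $A[p^\infty]$ over $K^s$. It is a Galois-stable subspace of the geometric generic stalk of $\bL^0[1/p]$. In this section all realizations have rational coefficients.

\begin{theorem}\label{thm:liouville}\leavevmode
\begin{enumerate}
\item For $P\in C$, every nonzero $v\in L_{P,n}$ satisfies $n\ll Q(v)^{d/4}$.
\item If $b=2$, or if $\Cb$ has a boundary point, then $Q$ vanishes on $\Lambda$.
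\end{enumerate}
\end{theorem}

\subsection{Descent to the separable closure}
The following argument is from \cite[\S4]{JS26}.

\begin{lemma}\label{lem:descent}
Let $t\in K^s$ be a parameter at a point $P\in\Cb$, and embed $K^s$ in $k((t))^s$. Every special endomorphism of $A[p^\infty]$ over $k((t))$ lies in $\Lambda$. In particular, $\Lambda_P\subset\Lambda$ if $P\in C$.
\end{lemma}

\begin{proof}
Over a separably closed field $\Omega\supset K$, the group $A[p^\infty]$ is an extension of $(\bQ_p/\bZ_p)^g$ by $\mu_{p^\infty}^g$. By Kummer theory, its class is a matrix with entries in $\varprojlim_r\Omega^\times/(\Omega^\times)^{p^r}$. Its endomorphisms are the pairs of matrices over $\bZ_p$ compatible with this class. Since $t$ is a $p$-basis of both $K^s$ and $k((t))^s$, the limit for the first field injects into the limit for the second. So the endomorphisms over the two fields are the same.
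\end{proof}

\subsection{The field of real multiplications}
Let $B=\End(A_C)\otimes\bQ=\End(A_{K^s})\otimes\bQ$. A tensor $T=\sum\beta_i\otimes\beta_i'\in B\otimes B$ acts by $x\mapsto\sum\beta_ix\beta_i'$ on quasi-endomorphisms of $A$ and of $A[p^\infty]$ over any $C$-scheme, and on each $\End(\bH)$.

Fix an ordinary point $y\in C$ and an embedding $W\subset\bC$. Let $V$ be the Betti realization of $\bL$ at the canonical lift of $y$. All of $B$ lifts to this point. Consider the linear conditions on $T$ that it preserve $\bL$, that it moreover be self-adjoint on $\bL$, or that it vanish on $\bL$. In the $\ell$-adic and crystalline realizations, each condition can be tested at any one geometric point of the connected curve $C$. At $y$, the comparison isomorphisms identify it with the same condition for $V$. This remains true for tensors with coefficients in $\bQ_p$, in the crystalline realization.

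Let $F\subset\End(V)$ be the space of self-adjoint operators induced by tensors that preserve $V$, and put $F_p=F\otimes\bQ_p$. By the above, $F$ acts on $\bL_\ell$ and $\bL_\cris$ over $C$, hence on every $L_{P,1}\otimes\bQ$. Likewise $F_p$ acts compatibly on $\cL_{P,1}[1/p]$ and on $\Lambda$. Conversely, a tensor in $B\otimes B\otimes\bQ_p$ that preserves the geometric generic fiber of $\bL_\cris$ and is self-adjoint on it defines an element of $F_p$.

Over the ordinary part of $C$, an element $T\in F_p$ acts on the graded lines of slopes $-1$ and $1$ by constants in $\bQ_p$. These lines are dual, so the two constants agree. Call the common value $\chi(T)$.

\begin{lemma}\label{lem:field}\leavevmode
\begin{enumerate}
\item If $T\in F_p$ and $\chi(T)=0$, then $T\cL_{y,1}\subset\Lambda_y[1/p]$.
\item $F$ is a number field, and $\chi$ embeds it in $\bQ_p$.
\end{enumerate}
\end{lemma}

\begin{proof}
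(1) Let $M$ be the module of \S\ref{sub:crystal} at $y$, and let $M_{-1}$ be its line of slope $-1$. The operator $T$ commutes with $\varphi$ and factors through $M/M_{-1}$, on which $\varphi$ is integral. If $x\in M$ lifts $v\in\cL_{y,1}$, it follows that all the vectors $\varphi^i(Tx)=T\varphi^i(x)$ lie in $TM$. So their limit $\widetilde{Tv}$ has bounded denominators. By Lemma~\ref{lem:lift}, some $p^rTv$ lies in every $\cL_{y,n}$.

(2) Let $T\in F$ satisfy $\chi(T)=0$. At the canonical lift, $\Fil^1$ is the line of slope $1$. So $T$ kills $V^{1,-1}$ and its complex conjugate. Being self-adjoint, $T$ maps $V$ into the Hodge classes $V\cap V^{0,0}$. These form a positive definite space, which specializes injectively into $L_{y,1}\otimes\bQ$. By (1),
\[
T^2V\subset(L_{y,1}\otimes\bQ)\cap\Lambda_y[1/p]=0.
\]
Then $\la Tx,Tx\ra=\la T^2x,x\ra=0$ for all $x\in V$, so $T=0$. Thus $\chi$ is injective on $F$.

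For every $T\in F$ we have $\bQ[T]\subset F$, and $\chi$ is multiplicative on $\bQ[T]$. So $\chi(F)$ is a finite-dimensional $\bQ$-subspace of $\bQ_p$ that contains $1$ and is closed under squaring, that is, a number field. If $\chi(T)$ is a primitive element, then $F=\bQ[T]\simeq\chi(F)$.
\end{proof}

Put $f=[F:\bQ]$, and let $\pi\in F_p$ be the idempotent of the factor $\chi:F_p\to\bQ_p$. It is an orthogonal projector of rank $d/f$ on $\bL_\cris$, and it is the identity on the lines of slopes $\pm1$. Hence
\begin{equation}\label{eq:rank}
\pi\bL^0\text{ is nondegenerate of rank }d/f-2.
\end{equation}

\begin{proposition}\label{prop:isotropic}
The form $Q$ vanishes on $\pi\Lambda$. In particular, $\pi\Lambda=0$ if $d/f\le3$.
\end{proposition}

\begin{proof}
By Theorem~\ref{thm:DA}, applied to $A$ and its dual, the Galois representation $\bE[1/p]$ is semisimple. So the radical $\Lambda'$ of $\Lambda$ has a Galois-stable complement $\Lambda''$, which is nondegenerate. Let $\lambda_1,\dots,\lambda_s$ be an orthogonal basis of $\Lambda''$, and put
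\[
\gamma=\lambda_1\circ\dots\circ\lambda_s\in\End(A[p^\infty]_{K^s})[1/p].
\]
Orthogonal vectors of $\bL$ anticommute, so $\gamma$ is the antisymmetrized product of the $\lambda_i$. The Galois group therefore acts on $\gamma$ through its determinant on $\Lambda''$, which is $\pm1$. Theorem~\ref{thm:dJ}, over an extension of $K$ of degree at most two, gives $\gamma\in B\otimes\bQ_p$. Its square is a nonzero scalar.

On the geometric generic fiber of $\bL_\cris$, the operator $Tx=(-1)^s\gamma x\gamma^{-1}$ is $-1$ on the span of $\Lambda''$ and $+1$ on its orthogonal complement. So $T\in F_p$ and $\chi(T)=1$. Thus $\pi T=\pi$, which forces $\pi\Lambda''=0$. For $\lambda\in\Lambda'$ we have $\la\pi\lambda,\pi\lambda\ra=\la\lambda,\pi\lambda\ra=0$, because $\pi\lambda\in\Lambda$. The last assertion follows from \eqref{eq:rank}.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:liouville}}
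(1) Since $F$ acts by self-adjoint operators, there is a unique $F$-valued quadratic form $Q_F$ on the $F$-space $L_{P,1}\otimes\bQ$ with $\operatorname{tr}_{F/\bQ}Q_F=Q$. It satisfies $\chi(Q_F(v))=Q(\pi v)$. For $0\ne v\in L_{P,1}$, the number $Q_F(v)$ is nonzero, since its trace is. Its denominator is bounded, and its complex conjugates are $O(Q(v))$ because $Q$ is definite. The product formula gives Liouville's inequality
\begin{equation}\label{eq:liouville}
|Q(\pi v)|_p\gg Q(v)^{-f}.
\end{equation}
If $v\in L_{P,n}$, then Theorem~\ref{thm:decay}(3) gives $v=\lambda+p^jw$ with $\lambda\in\Lambda_P$, $w\in\cL_{P,1}$ and $p^j\gg n$. By Lemma~\ref{lem:descent} and Proposition~\ref{prop:isotropic}, $Q(\pi\lambda)=0$. So $|Q(\pi v)|_p\ll n^{-1}$ and $n\ll Q(v)^f$, which suffices if $d/f\ge4$. If $d/f$ is $2$ or $3$, then $\pi\lambda=0$. In that case $|Q(\pi v)|_p\ll n^{-2}$, and $n\ll Q(v)^{f/2}\le Q(v)^{d/4}$.

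(2) By Proposition~\ref{prop:isotropic} it is enough to show that $F=\bQ$, for then $\pi=1$. Suppose that $f>1$.

If $b=2$, then $d/f=2$, so $\pi\bL^0=0$ by \eqref{eq:rank}. Lemma~\ref{lem:field}(1) for $T=1-\pi$ shows that $\Lambda_y$ has finite index in $\cL_{y,1}$. So every character of the formal torus at $y$ restricts on $C$ to a $p$-power root of unity in $k[[t]]$, that is, to $1$. Then $C\to\cM$ is constant, a contradiction.

Suppose that $\Cb$ has a boundary point. A transitive permutation group of degree $f>1$ has an element without fixed points. By Chebotarev's theorem, we can therefore choose $\ell\ne p$ so that every factor of $F\otimes\bQ_\ell$ has degree at least $2$. Let $\nu$ be the logarithm of the monodromy on $\bH_\ell$ at the boundary point. The reduction is semistable and bad, so $\nu\ne0$ and $\nu^2=0$. As a nilpotent element of the Lie algebra of $\mathrm{GSpin}(\bL_\ell)$, it lies in the subspace $\bigwedge^2\bL_\ell$ of the Clifford algebra. The component of $\nu^2$ in $\bigwedge^4\bL_\ell$ is $\nu\wedge\nu$. So $\nu$ is decomposable, and it acts on $\bL_\ell$ as a skew-adjoint operator of rank $2$. This operator commutes with $F$, and hence has even rank over each factor of $F\otimes\bQ_\ell$. Its rank over $\bQ_\ell$ is then at least $4$, a contradiction. \qed

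\section{Uniform decay at the boundary}\label{sec:bdry}

\begin{proposition}\label{prop:bdry}
Let $P$ be a boundary point. The intersection multiplicities at $P$ of $\Cb$ with the branches in Proposition~\ref{prop:branches} are bounded independently of $m$.
\end{proposition}

\begin{proof}
Let $x$ be the $k[[t]]$-point of the compactification given by $\Cb$ at $P$, and suppose that the multiplicities are unbounded. Since the branches are formally smooth, there are $k[[t]]$-points $x_j\equiv x\bmod t^j$ lying on divisors $\overline{Z(m_j)}$ with $p\nmid m_j$. Viewed as $k((t))$-points, the $x_j$ converge $t$-adically to $x$, so for large $j$ they lie in the ordinary locus of $\cM$. Then $A_{x_j}$ has a special endomorphism $v_j$ with $Q(v_j)=m_j$. It is defined over $k((t))$ by our choice of level.

Over the ordinary locus, the scheme $\underline{\End}(A[p^r])$ is finite. Indeed, this can be checked after an fppf cover, over which $A[p^r]\simeq(\bZ/p^r)^g\times\mu_{p^r}^g$. Hence the coordinates of the points $v_j|_{A[p^r]}$ are roots of monic polynomials whose coefficients converge. By continuity of roots and completeness, a subsequence of these points converges to a $k((t))$-point above $x$. A diagonal argument over $r$ gives an endomorphism $\lambda$ of $A_x[p^\infty]$ over $k((t))$.

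In the finite \'etale scheme $\bE/p^r$, the locus of vectors of $\bL^0/p^r$ with unit norm is closed. It contains the image of each $v_j$, hence that of $\lambda$. So $\lambda$ is special and $Q(\lambda)$ is a unit. But $\lambda\in\Lambda$ by Lemma~\ref{lem:descent}, which contradicts Theorem~\ref{thm:liouville}(2).
\end{proof}

\section{Proof of Theorem~\ref{thm:local}}\label{sec:end}
We need two classical estimates, uniformly in the lattice.

\begin{lemma}\label{lem:count}
Let $N$ be a positive definite even lattice.
\begin{enumerate}
\item If $\rk N\le s$ with $s\ge2$, and $Q\ge\mu>0$ on $N\setminus0$, then $r(N,m)\ll_{s,\epsilon}m^\epsilon(m/\mu)^{s/2-1}$.
\item If $\rk N=d$, then $r(N,m)=q_N(m)+O_d\big((\det N)^{d/2}m^{d/4}\big)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) We may assume that $N$ is nonzero and generated by vectors of norm $m$. In a Minkowski-reduced basis, the Gram matrix then has entries $O(m)$, and a vector of norm $m$ has coordinates $O(\sqrt{m/\mu})$. Fix all but two coordinates. Completing the square leaves an equation $X^2+\Delta Y^2=m'$ in integers, with $\Delta>0$ and $m'\ll m^{O(1)}$. By the divisor bound it has $O(m^\epsilon)$ solutions.

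(2) This is Hecke's argument. Let $N'$ be in the genus of $N$. Identify the two discriminant forms, and let $G(\tau)$ be the difference of the two vector-valued theta series. It has no constant term. Since the Weil representation is unitary, $(\operatorname{Im}\tau)^{d/4}\|G(\tau)\|$ is $\mathrm{SL}_2(\bZ)$-invariant. Nonzero vectors of either dual lattice have $Q\ge1/(2\det N)$, so by packing there are $O((X\det N)^{d/2})$ of them with $Q\le X$. Thus $\|G(\tau)\|\ll(\det N/\operatorname{Im}\tau)^{d/2}$. The invariant function is therefore $O((\det N)^{d/2})$ on the standard fundamental domain, hence everywhere. Integrating along $\operatorname{Im}\tau=1/m$ gives $r(N,m)-r(N',m)\ll(\det N)^{d/2}m^{d/4}$. Now average over $N'$.
\end{proof}

\subsection*{Boundary case}
Propositions~\ref{prop:branches} and~\ref{prop:bdry} give $l_P(m)\ll m^{(b-1)/2}=o(q_L(m))$.

\subsection*{Interior points when $b=2$}
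By Theorem~\ref{thm:liouville}(2) and Lemma~\ref{lem:descent}, $Q$ vanishes on $\Lambda_P$. By Theorem~\ref{thm:decay}(3), $Q$ is then divisible by $p$ on $L_{P,n}$ for all large $n$. So only a fixed finite set of $n$ contributes to \eqref{eq:local}. If $P$ is not supersingular, each term is $O(m^\epsilon)$ by Lemma~\ref{lem:count}(1). If $P$ is supersingular, each term is $q_{L_{P,n}}(m)+O(m^{1/2+\epsilon})$, by Siegel's formula and the bound for cusp forms of weight $2$, and Corollary~\ref{cor:density} applies.

\medskip
From now on let $b\ge3$, so that $\theta=d/4$ is less than $b/2$. By Theorem~\ref{thm:liouville}(1), $Q\gg n^{1/\theta}$ on $L_{P,n}\setminus0$. In particular, only $n\ll m^\theta$ contribute to \eqref{eq:local}.

\subsection*{Nonsupersingular case}
Lemma~\ref{lem:count}(1) with $s=b$ gives
\[
l_P(m)\ll m^\epsilon\sum_{n\ll m^\theta}\big(m/n^{1/\theta}\big)^{b/2-1}\ll m^{2\epsilon}\big(m^{b/2-1}+m^\theta\big)=o(m^{b/2}).
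\]

\subsection*{Supersingular case}
Fix $\kappa>0$ with $\theta+\kappa(d^2+1)<b/2$. Lemma~\ref{lem:lift}(2) gives $p^j\cL_{P,1}\subset\cL_{P,p^j}$, so $\det L_{P,n}\ll n^{2d}$. By Lemma~\ref{lem:count}(2) and Corollary~\ref{cor:density},
\[
\sum_{n\le m^\kappa}r(L_{P,n},m)\le\frac{p+4}{2p+2}\cdot\frac{h_P}{p-1}\,q_L(m)+O\big(m^{\theta+\kappa(d^2+1)}\big).
\]
Since $b/(2\theta)>1$, Lemma~\ref{lem:count}(1) with $s=d$ gives
\[
\sum_{n>m^\kappa}r(L_{P,n},m)\ll m^{b/2+\epsilon}\sum_{n>m^\kappa}n^{-b/(2\theta)}\ll m^{b/2+\epsilon-\kappa(b/(2\theta)-1)}.
\]
For small $\epsilon$, both this sum and the preceding error term are $o(m^{b/2})$. This proves Theorem~\ref{thm:local}, and with it Theorems~\ref{thm:main} and~\ref{thm:K3}. \qed

\end{document}
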